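\documentclass[aip,jmp,nofootinbib,preprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\RP{{\mathbb R}{\mathrm P}}
\def\dist{{\rm dist}}
\newcommand{\cn}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\begin{document}

\title{Planarity of compact spaces with regular maps of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact subset of $\RR^3$ with no three collinear points embeds in the two-dimensional sphere. More generally, the same holds for every compact Hausdorff space with a $k$-regular map to $\RR^{k+1}$, $k\geq2$. This settles the embedding conjecture for $k$-independent sets in codimension one, the first case beyond the theorem of Mairhuber, Sieklucki and Curtis. No local connectedness is assumed. Our approach uses crossing numbers of families of secant lines, a rigidity theorem which forces certain subcontinua to lie in planes, and the simultaneous exchange of two pairs of points. As a consequence, we characterise the compact spaces whose real continuous functions contain a subspace of finite dimension at least three and Chebyshev rank at most one.
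\end{abstract}

\maketitle

\section{Introduction}

The connection between uniform approximation and configurations of points goes back to Haar \cite{Haar}. Let $X$ be a compact Hausdorff space. A continuous map $\gamma:X\to\RR^N$ is called {\it $k$-regular} if it sends any $k$ distinct points to linearly independent vectors. Suppose that the coordinates of $\gamma$ form a basis of a subspace of $C(X)$. The {\it Chebyshev rank} of this subspace is the largest dimension of the set of best approximations to a continuous function. By a theorem of Rubinstein \cite{Rubinstein,BRS}, the rank is at most $N-k$ if and only if $\gamma$ is $k$-regular. The standard examples are the polynomials of degree less than $k$ on an interval, where $N=k$, and the affine functions on the round sphere in $\RR^3$, where $k=3$ and $N=4$.

A small codimension $N-k$ restricts the topology of $X$. Mairhuber, Sieklucki and Curtis \cite{Mairhuber,Sieklucki,Curtis} proved that for $N=k\geq2$ the space $X$ embeds in the circle. In general, one can project $X$ from $k-2$ of its own points, as was done by Borsuk \cite{Borsuk}. This embeds in $S^{N-k+1}$ the complement of any open set containing those points. The embedding conjecture for $k$-independent sets asserts that nothing has to be removed, i.e.\ that $X$ itself embeds in $S^{N-k+1}$. We refer to \cite{Nemeth} and to the survey \cite{Bogatyi} for this circle of problems.

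Regular maps of graphs, polyhedra and manifolds have been studied extensively \cite{BRS,Shashkin63,Shashkin65,CH}. For locally connected continua, planarity can be tested against a finite list of forbidden subspaces \cite{Claytor}. Forbidden subspaces were also used to solve the analogous problem for complex Haar systems on polyhedra and on locally connected spaces \cite{SY,HU}. We claim no novelty for these classes of spaces. General compacta are harder, because they can fail to be planar for purely global reasons. For example, a solenoid does not embed in the sphere, although each of its proper closed subsets does. To our knowledge, the case $N=k+1$ of the conjecture has remained open for general compacta, even for $k=3$.

In this paper we prove the conjecture for $N=k+1$ and all $k\geq2$. The final result is theorem \ref{thm:main}. The key role is played by the number of times, modulo two, that a family of secant lines crosses a short segment with endpoints in $X$. In section \ref{sec:projection} we show that a projection from a point of $X$ can be repaired to an embedding if these numbers vanish near that point. In section \ref{sec:flat} we show that odd crossing numbers force a subcontinuum of $X$ to lie in a plane. Sections \ref{sec:obstructed} and \ref{sec:three} combine the two facts to settle the case $k=3$. Larger $k$ is treated in section \ref{sec:four}.

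\section{Preliminaries}

\subsection{Regular maps and projections}

We assume that $X$ is infinite, since finite sets embed in $S^2$. After normalisation, a $k$-regular map to $\RR^{k+1}$ with $k\geq2$ embeds $X$ both in $S^k$ and in $\RP^k$. In particular, $X$ is metrisable. Dividing $\RR^{k+1}$ by the span of $m\leq k-2$ points of $X$ gives a $(k-m)$-regular map of the remaining points to $\RR^{k-m+1}$. We call it the {\it projection} from those points. For $m=k-2$ it yields a continuous injection into $S^2$ whose image contains no pair of antipodal points.

We use standard facts about continua, i.e.\ compact connected metric spaces \cite{Nadler}. Every component of a proper closed subset of a continuum meets the boundary of that subset. Every sequence of subcontinua has a subsequence which converges to a continuum in the Hausdorff metric. We often pass to subsequences without changing the notation.

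\begin{lemma}\label{lem:cut}
A continuum $X$ which has a cut point and a $k$-regular map to $\RR^{k+1}$ embeds in $S^2$.
\end{lemma}
\begin{proof}
Write $X=P\cup Q$, where $P,Q$ are nondegenerate continua and $P\cap Q=\{p\}$. Take a small nondegenerate continuum $L\subset Q$ containing $p$. Projection from $k-2$ points of $Q\setminus L$ embeds $P\cup L$ in $S^2$. Cover $L\setminus\{p\}$ by closed round discs which meet $L$, miss $P$ and form a sequence shrinking to $p$. Their union with $p$ is a locally connected continuum. Hence, there is an arc which meets $P$ only in its endpoint $p$. Thickening this arc, we see that $P$ embeds in a closed disc with $p$ on the boundary. The same holds for $Q$, and two tangent discs contain a copy of $X$.
\end{proof}

\subsection{Chains and crossing numbers}

In sections \ref{sec:projection}--\ref{sec:three}, $X$ is a compact subset of $\RP^3$ with no three collinear points and with a fixed continuous lift to $S^3$. We use the round metric, scaled to have diameter one. Distances are written as $|x-y|$, closed balls as $B(x,r)$, and short segments as $[x,y]$. By compactness, there is a positive nondecreasing function $\mu(t)<t/4$ with the following property. If three points of $X$ are pairwise at least $t$ apart, then they stay non-collinear when each is moved by at most $\mu(t)$. In particular, for collinear triples $x_j,y_j,w_j$ converging to points $x,y,w$ of $X$,
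\begin{equation}\label{eq:short}
w\notin\{x,y\}\quad\Longrightarrow\quad |x_j-y_j|\to0 .
\end{equation}

A {\it gate} is a segment with both endpoints in $X$, short enough to lift to a segment joining the lifts of its endpoints. A {\it chain} is a polygonal path whose edges are gates. It is a chain in a set $S$ if its vertices belong to $S$. A {\it gauge} on an open subset of $X$ is a positive function $\varepsilon$ which is bounded away from zero on compact sets. A chain {\it obeys} the gauge if every edge $[y,y']$ is shorter than $\varepsilon(y)$ and $\varepsilon(y')$. Any two points of a connected subset of the domain of a gauge are joined by a chain in that subset which obeys the gauge.

The pairs $(L,w)$, where $L$ is a line and $w\in L$, form a closed submanifold of codimension two in the product of the space of lines with $\RP^3$. Let $\ell$ be a path of lines and $\beta$ a path of points. Assume that the two end lines of $\ell$ miss $\beta$, and that no line of $\ell$ contains an endpoint of $\beta$. For a loop, the corresponding condition is dropped. The {\it crossing number} $\cn{\ell}{\beta}\in\ZZ_2$ is the intersection number of $\ell\times\beta$ with the above submanifold. It is additive in both arguments and invariant under homotopies which preserve the two conditions. It vanishes if no line of $\ell$ meets $\beta$.

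For a path $\lambda$ and a point $x$ outside it, we denote by $x\lambda$ the path of lines joining $x$ to the points of $\lambda$. Let $\alpha$ and $\lambda$ be disjoint paths such that no line joining a point of $\alpha$ to a point of $\lambda$ contains an endpoint of $\beta$. Going around the rectangle $\alpha\times\lambda$, we obtain
\begin{equation}\label{eq:square}
\cn{\alpha(0)\lambda}{\beta}+\cn{\alpha(1)\lambda}{\beta}+\cn{\lambda(0)\alpha}{\beta}+\cn{\lambda(1)\alpha}{\beta}=0,
\end{equation}
whenever the four terms are defined.

Finally, let $\ell$ be a loop of lines. Because $S^3$ is simply connected, $\ell$ has crossing number zero with every closed chain. For the same reason, there is a locally constant function $W_\ell$ on the points of $X$ missed by $\ell$, unique up to a constant, such that
\begin{equation}\label{eq:W}
W_\ell(v)+W_\ell(v')=\cn{\ell}{\beta}
\end{equation}
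for every path $\beta$ whose lift joins the lifts of $v$ and $v'$.

\subsection{Presentation of results}

\begin{theorem}\label{thm:main}
Let $k\geq2$. Every compact Hausdorff space with a $k$-regular map to $\RR^{k+1}$ embeds in $S^2$.
\end{theorem}

\noindent If $X\subset\RR^3$ has no three collinear points, then $x\mapsto(1,x)$ is $3$-regular. The round sphere is such a set. Together with Rubinstein's theorem, this gives the following characterisation.

\begin{coro}
For an infinite compact Hausdorff space $X$, the following conditions are equivalent.
\begin{enumerate}[i)]
\item $X$ embeds in $S^2$.
\item $X$ is homeomorphic to a subset of $\RR^3$ with no three collinear points.
\item The real space $C(X)$ has a subspace of finite dimension at least three and Chebyshev rank at most one.
\end{enumerate}
\end{coro}

Let us describe the idea of the proof for $k=3$. The projection from $p\in X$ is injective on $X\setminus\{p\}$. However, the images of points close to $p$ can run through narrow channels between the images of distant parts of $X$. If every sufficiently narrow channel is crossed an even number of times, we can build a planar surface around $X\setminus\{p\}$ and add $p$ as one of its ends. Otherwise, we find two nearby strands of $X$ joined by short secants which point at any prescribed point of a channel. Going back and forth along the secants which point at two such points, we move along $X$ and stay in one plane. Consequently, if no centre of projection works, then every point of $X$ lies on a plane convex arc. A comparison of the planes of neighbouring arcs then contradicts the connectedness of $X$. The following sections give the proofs.

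\section{Embeddings from a single projection}\label{sec:projection}

In this section $X$ is a continuum. For a given point $p$ we write $d(x)=|x-p|$. We call $p$ a {\it local cut point} if, for some ball $B$ centred at $p$, the set $X\cap B$ is a union of two closed sets which meet only in $p$ and in neither of which $p$ is isolated. Every cut point is a local cut point.

We say that $p$ is {\it unobstructed} if for every $u\in X\setminus\{p\}$ there are $0<\rho_u\leq d(u)/100$, $\delta_u>0$ and a gauge on $X\setminus\{p\}$ such that
\begin{equation}\label{eq:unobstructed}
\cn{p\lambda}{g}=0
\end{equation}
for the following $g$ and $\lambda$. The gate $g$ lies in $B(u,\delta_u)$. The chain $\lambda$ lies in $B(p,\rho_u)$, obeys the gauge, and either is closed or has both endpoints outside $B(p,\rho_u/2)$. For a given $\rho_u$, these crossing numbers are defined once $\delta_u$ and the gauge are small enough.

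\begin{theorem}\label{thm:surface}
If $p$ is unobstructed and is not a local cut point, then $X$ embeds in $S^2$.
\end{theorem}
\begin{proof}
Let $f:X\setminus\{p\}\to\RP^2$ be the projection from $p$, and put
\[R_i=\{x\in X:\ 2^{-i-1}\leq d(x)\leq2^{-i}\},\quad i\geq0.\]
Cover each $R_i$ by finitely many balls $B(u,\delta_u/2)$ with $u\in R_i$, and call these points $u$ the centres of $R_i$. Choose $m_i\geq i+4$ so that $R_j\subset B(p,\rho_u)$ for all $j\geq m_i$ and all centres $u$ of $R_{i-1}$ and $R_i$. Let $N_i\subset\RP^2$ be the union of the open discs of radius $\varepsilon_i$ around the points of $f(R_i)$. We take the radii so small that the following conditions hold.
\begin{enumerate}[a)]
\item $N_i\cap N_j=\emptyset$ for $i+2\leq j\leq m_i$.
\item Suppose that the discs of $x\in R_i$ and $x'\in R_j$ meet, where $j\in\{i,i+1\}$. Then $[x,x']$ is a gate shorter than $d(x)/4$, whose projection lies in the union of the two discs. It lies in $B(u,\delta_u)$ for some centre $u$ of $R_i$. It obeys the gauge of every centre $u$ for which $x,x'\in B(p,\rho_u)$.
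\end{enumerate}
This is possible, because $f$ embeds compact sets and each radius is subject to finitely many conditions.

Form a surface $N$ from the disjoint union of the $N_i$ by gluing each $N_i$ to $N_{i+1}$ along their intersection. By a), there are no triple identifications and $N$ is Hausdorff. It comes with a local homeomorphism to $\RP^2$. It contains $X\setminus\{p\}$ as a closed subset, and it is connected because $X\setminus\{p\}$ is. Every loop in $N$ is homotopic to the projection of a closed chain with edges as in b). We call such chains admissible, and we call $i$ the level of the edge in b).

We next show that the intersection form of $N$ over $\ZZ_2$ vanishes. The argument is a parity count of van Kampen's type \cite{Skopenkov}. Take two closed admissible chains and perturb them to general position. Their projections lift to closed curves in $S^2$, so they cross an even number of times in $\RP^2$. By a), a crossing of two edges whose levels differ by at most two is also a crossing in $N$. The remaining crossings do not occur in $N$.

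Let $e$ be an edge of level $i$ in one chain, contained in $B(u,\delta_u)$ for a centre $u$ of $R_i$. By a), an edge of level at least $i+3$ which crosses $e$ lies in $B(p,\rho_u)$. Conversely, all edges in that ball have level at least $i+3$. Apply (\ref{eq:unobstructed}) to the maximal subchains of the other chain in $B(p,\rho_u)$. It follows that $e$ has an even number of crossings with edges of level at least $i+3$. Summing over the edges of both chains, we find that the number of crossings in $N$ is even.

Hence, $N$ is orientable and has genus zero. Such a surface is homeomorphic to $S^2\setminus Z$, where $Z$ is compact and totally disconnected \cite{Richards}. Points of $X$ tending to $p$ leave every compact subset of $N$, so they accumulate only on $Z$. Two distinct accumulation points would be separated by a simple closed curve in $N$, and $p$ would be a local cut point. Therefore, there is exactly one accumulation point. Sending $p$ to it gives an embedding of $X$.
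\end{proof}

\begin{theorem}\label{thm:localcut}
If $X$ has a local cut point, then $X$ embeds in $S^2$.
\end{theorem}
\begin{proof}
Let $p$ be the point and let $X\cap B=P\cup Q$ be the decomposition. By lemma \ref{lem:cut}, we can assume that $X\setminus\{p\}$ is connected. Take $B$ small. Every component of $P$ contains $p$ or reaches $\partial B$. Passing to a limit, we see that $P$ contains a nondegenerate continuum through $p$, and so does $Q$.

We first show that $p$ is unobstructed. Use the gauge $\mu(\dist(y,Q))$ on $P\setminus\{p\}$ and $\mu(\dist(y,P))$ on $Q\setminus\{p\}$. A chain in $B$ which obeys it lies either in $P$ or in $Q$. Given $u$, choose $\rho\leq d(u)/100$ with $B(p,\rho)\subset B$. Choose $a\in P\setminus\{p\}$ and $b\in Q\setminus\{p\}$ which are joined to $p$ by continua in $P\cap B(p,\rho)$ and $Q\cap B(p,\rho)$ respectively. Consider a line joining two distinct points of $B(p,\rho)$, one in $P$ or on a chain in $P$, and the other in $Q$ or on a chain in $Q$. If $\delta$ is small, the definition of $\mu$ gives two properties.
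\begin{enumerate}[i)]
\item The line misses $X\cap B(u,\delta)$.
\item It misses the whole ball $B(u,\delta)$ if one of the two points is $a$, or $b$, or a point of $X$ outside $B(p,\rho/2)$.
\end{enumerate}
Let $\lambda$ be a chain as in (\ref{eq:unobstructed}), say in $P$. Apply (\ref{eq:square}) with $\alpha$ a sufficiently fine chain in $Q\cap B(p,\rho)$ from $p$ to $b$. The term $\cn{b\lambda}{g}$ vanishes by ii). The terms at the ends of $\lambda$ vanish by ii), or are absent if $\lambda$ is closed. Hence, (\ref{eq:unobstructed}) holds.

With these data we construct $N=S^2\setminus Z$ as before. It remains to show that there is only one accumulation point. Choose points $y'\to p$ of $Q\setminus\{p\}$ which converge to some $z_Q\in Z$ and are joined to $p$ by subcontinua of $Q$ with diameters tending to zero. By symmetry, it suffices to show that $P$ has no accumulation point other than $z_Q$. Suppose that points $y\to p$ of $P$ converge to another one. Then there is a closed admissible chain $\kappa$ which has odd intersection number in $N$ with every path from $y$ to $y'$, once these points are close enough to $p$.

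Fix a base point far from $p$, and make the following choices in order. Choose $y'$, and a fine admissible chain from the base point to $y'$. Choose $y$ much closer to $p$, and a fine admissible chain from $y$ to the base point. Denote by $\lambda$ the resulting chain from $y$ to $y'$. Finally, choose a very fine chain $\alpha$ from $p$ to $y'$ in the small subcontinuum of $Q$. We close up $p\lambda$ to a loop of lines $\ell$ by moving the pair of points which defines the line as follows:
\[(y',p)\to(y',y)\to(p,y).\]
The first move is along $[p,y]$ and the second along $\alpha$.

Let $e\subset B(u,\delta_u)$ be an edge of $\kappa$. Let $\lambda_P$ and $\lambda_Q$ be the initial and the final maximal subchains of $\lambda$ in $B(p,\rho_u)$, with outer endpoints $y_0$ and $y_0'$. The corresponding part of $\ell$ is
\[(y_0',p)\to(y',p)\to(y',y)\to(p,y)\to(p,y_0).\]
Deform it across the rectangles $\lambda_Q\times[p,y]$, $\lambda_Q\times\lambda_P$ and $\alpha\times\lambda_P$ to the path $(y_0',p)\to(y_0',y_0)\to(p,y_0)$. By i) and the order of our choices, no line of these rectangles contains an endpoint of $e$. By ii), the lines of the new path miss $e$. Hence, this part of $\ell$ has crossing number zero with $e$. All other maximal subchains, of both $\lambda$ and $\kappa$, are covered by (\ref{eq:unobstructed}). The count from the previous proof now shows that the intersection number of $\lambda$ and $\kappa$ in $N$ equals $\cn{\ell}{\kappa}=0$, which is a contradiction.
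\end{proof}

\section{Flat continua}\label{sec:flat}

In this section $X$ need not be connected. We call a nondegenerate subcontinuum of $X$ {\it flat} if it lies in a plane. That plane is unique and depends continuously on the continuum. By the Mairhuber--Sieklucki--Curtis theorem, a flat continuum in an affine chart is an arc or a simple closed curve. It is strictly convex, because the orientation of three points taken in order along it cannot change.

Let $A$ be a flat arc in a chart, and let $a,b\in A$ be distinct points other than its endpoints. The line $ab$ crosses $A$ at both points. Hence, we have the following stability property.
\begin{itemize}
\item[(P)] Let $A'$ be a flat continuum close to $A$, with plane $H'$. Every line of $H'$ close to $ab$ meets $A'$ once near $a$ and once near $b$, and therefore meets $X$ nowhere else. In particular, $X\cap H'$ coincides with $A'$ in a fixed neighbourhood of $a$.
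\end{itemize}

\begin{lemma}\label{lem:planes}
Assume that $X$ contains no two-dimensional disc.
\begin{enumerate}[i)]
\item In every pencil of planes, the planes which contain no flat continuum are dense.
\item The members of a compact connected family of small flat arcs all lie in one plane.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that all planes $H_t$ from an interval of a pencil contain flat continua. Choose an affine chart in which $t$ is the third coordinate. Each $X\cap H_t$ contains the graph of a Lipschitz function over an interval with rational endpoints. By the theorems of Baire and Arzel\`a--Ascoli, we can use one such interval, one Lipschitz constant and one bound on the function for all $t$ in a smaller interval. The set of these graphs is compact. Hence, it has a member $A$ such that the graphs in any neighbourhood of $A$ realise a whole interval of values of $t$. By (P), near an inner point of $A$ such a graph is determined by $t$. By compactness, it depends continuously on $t$. These graphs fill a disc, which proves i).

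Let $A$ be a member of the family in ii). By i), there are two planes $G_1,G_2$ with totally disconnected sections $X\cap G_i$ which cut the plane of $A$ along secants through four distinct inner points of $A$. Let $H'$ be the plane of a member close to $A$. By (P), $X\cap H'\cap(G_1\cup G_2)$ consists of four points. They depend continuously on $H'$ and determine it. Hence, the planes of the members in a closed neighbourhood of $A$ form a totally disconnected compact set. A continuum covered by finitely many such sets is a point.
\end{proof}

The next theorem is the main geometric step of the paper.

\begin{theorem}\label{thm:rigidity}
Assume that $X$ contains no disc and that every component of $E=X\cap B(u,\sigma)$ reaches the boundary of the ball, where $u\in X$. Let $A_j\subset X$ be continua with diameters bounded away from zero, and let $x_j\in A_j$ converge to $p$. Let $\lambda_j$ be chains whose mesh tends to zero and whose endpoints stay away from $p$. Suppose that
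\begin{enumerate}[i)]
\item $A_j$ and $\lambda_j$ are disjoint and stay away from $u$,
\item no line joining a point of $A_j$ to a point of $\lambda_j$ meets $E$,
\item $\cn{x_j\lambda_j}{g_j}=1$ for some gates $g_j$ converging to $u$.
\end{enumerate}
Then, for some $r>0$ and along a subsequence, the components of $x_j$ in $A_j\cap B(p,r)$ converge to a flat continuum.
\end{theorem}
\begin{proof}
We work in an affine chart containing $p$ and $u$. Take $r$ small and replace $A_j$ by the component of $x_j$ in $A_j\cap B(p,r)$. By (\ref{eq:short}), we can replace $\lambda_j$ by a subpath in $B(p,3r)$ with endpoints on the boundary of this ball, keeping iii). Decrease $\sigma$ so that the lines joining $A_j$ to these endpoints miss $B(u,\sigma)$.

The line $xy$ is the union of two rays with origin $x$ and directions $\pm(y-x)$. Crossing numbers of paths of rays are defined in the same way as for lines, and the two contributions add up to the crossing number of the lines. Along a subsequence, one fixed sign gives the value $1$ in iii). From now on we use only the rays with this sign.

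{\it Three gates.} The function $v\mapsto\cn{x_j\lambda_j}{[u,v]}$ is locally constant on $E$. It vanishes at $u$ and equals $1$ at an endpoint of $g_j$. Let $C_j$ be the component of that endpoint in $E$. We can assume that $C_j$ converges to a nondegenerate continuum $K$. Since $u\in K$, the function vanishes on $K$. Choose distinct points $q_1,q_2,q_3\in K$, and gates $g_j^i$ which join $q_i$ to $C_j$ and shrink to $q_i$. As $A_j$ is connected,
\begin{equation}\label{eq:three}
\cn{x\lambda_j}{g^i_j}=1,\quad i=1,2,3,
\end{equation}
for all $x\in A_j$. Both (\ref{eq:three}) and ii) also hold for the points $x$ of a sufficiently fine chain in $A_j$.

We will need the following observation. Fix $\eta>0$. Consider a path of pairs $(x,y)$, with $x$ on such a chain and $y\in\lambda_j$, such that $|x-y|\geq\eta$ at both ends. If $j$ is large, depending only on $\eta$, then the corresponding path of rays has the same crossing number with all three gates. Indeed, its end rays belong to a fixed compact subset of the manifold of rays which start near $p$ and miss $K$. They belong to the same component of this manifold. By compactness, they can be joined by a path of rays which stays at a fixed positive distance from $K$. For large $j$, this path misses $C_j$ and the gates. Together with the given path it forms a loop, and the function (\ref{eq:W}) of this loop is constant on $K$ and on $C_j$. This proves the observation.

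Let $\Pi$ be the plane through $q_1,q_2,q_3$. We will show that $\lim A_j\subset\Pi$. Suppose that the limit contains a point $z\notin\Pi$. Put $e_i(x)=\pm(q_i-x)$, with the sign fixed above. The vectors $e_i(z)$ are independent. Hence, there are a small Euclidean ball $B'\subset B(p,2r)$ around $z$, disjoint from $\Pi$, and an open set of linear functionals $\phi$ such that
\[\phi(e_1(x))>0,\quad\phi(e_2(x))<0,\quad\phi(e_3(x))<0\qquad{\rm for}\ x\in B'.\]
Take subcontinua of $A_j$ which converge to a nondegenerate continuum in the interior of $B'$, and choose $\phi$ which is not constant on this continuum. Cutting fine chains, we obtain numbers $m<M$ and paths $\alpha_j$ which go from the level $\phi=m$ to the level $\phi=M$. These paths stay between the two levels and away from $\partial B'$.

{\it Two strands.} Call a pair $(x,y)\in\alpha_j\times\lambda_j$ an $i$-pair if its ray meets $g^i_j$. By (\ref{eq:short}), $|x-y|\to0$ uniformly over all $i$-pairs. Moreover,
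\begin{equation}\label{eq:signs}
\phi(y)>\phi(x)\ \ \text{for $1$-pairs},\qquad\phi(y)<\phi(x)\ \ \text{for $2$-pairs and $3$-pairs}.
\end{equation}
Call a point central if its level lies in $[m+\theta_j,M-\theta_j]$. Here $\theta_j\to0$ so slowly that $\theta_j$ exceeds $|\phi(x)-\phi(y)|$ for all $i$-pairs, and that the observation applies to end pairs with $|\phi(x)-\phi(y)|\geq\theta_j$.

The part of $\lambda_j$ in $B'\cap\{m\leq\phi\leq M\}$ consists of finitely many subpaths $\tau$. Their endpoints lie on the two levels or on $\partial B'$. Put $c_i(x)=\cn{x\tau}{g^i_j}$ for $x\in\alpha_j$. By (\ref{eq:signs}), $c_1$ is defined and locally constant where $\phi(x)\leq M-\theta_j$, while $c_2$ and $c_3$ are defined and locally constant where $\phi(x)\geq m+\theta_j$. By the observation, the three functions agree at central points. Hence, they combine to a constant along $\alpha_j$. By (\ref{eq:three}), the sum of these constants over all $\tau$ is $1$. Fix $\tau$ for which the constant is $1$.

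Next, let $c_i'(y)$, for $y\in\tau$, be the crossing number of $g_j^i$ with the rays of the pairs $(x,y)$, as $x$ runs along $\alpha_j$. The function $c_1'$ is defined where $\phi(y)\geq m+\theta_j$, and $c_2',c_3'$ are defined where $\phi(y)\leq M-\theta_j$. As before, they combine to a constant along $\tau$. Apply (\ref{eq:square}) to the rectangle $\alpha_j\times\tau$ and the gate $g^1_j$. The lower endpoint of $\alpha_j$ contributes $1$, and the upper endpoint contributes $0$ by (\ref{eq:signs}). Hence, some endpoint of $\tau$ contributes $1$. Such an endpoint must lie on the level $M$, so the second constant is also $1$. We conclude that every central point of $\alpha_j$ or of $\tau$ belongs to an $i$-pair in $\alpha_j\times\tau$, for each $i$.

{\it Iteration.} Start from a central point $x\in\alpha_j$. Go to $y\in\tau$ along a $1$-pair, return to $\alpha_j$ along a $2$-pair, and repeat as long as the points are central. Each step increases $\phi$ by at least a fixed multiple of its length. For a given $j$, the lengths are bounded away from zero. Hence, the process reaches the level $M-\theta_j$, and its total length is bounded independently of $j$. Let $\psi$ be a smooth function on $B'$ which parametrises the planes through the line $q_1q_2$. It is constant along the lines through $q_1$ or $q_2$. A step therefore changes $\psi$ by $o(1)$ times its length, and the total change of $\psi$ tends to zero.

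Let $S=\lim\alpha_j$. We have shown that every $x\in S$ with $m<\phi(x)<M$ lies on a nondegenerate subcontinuum of $S$ contained in the plane $xq_1q_2$. The same holds with $q_3$ in place of $q_2$. Take a continuum of the second kind lying strictly between the two levels. Its plane differs from $\Pi$, so it meets each plane through $q_1q_2$ in at most two points. Hence, $\psi$ takes a whole interval of values on it. Every plane from this interval contains a flat continuum, which contradicts lemma \ref{lem:planes}.
\end{proof}

\section{When is a point obstructed?}\label{sec:obstructed}

In this section and the next one, $X$ is a continuum without local cut points. We derive two consequences of a point being obstructed, and then combine them with theorem \ref{thm:rigidity}.

A sequence of continua $C_j$ converging to a nondegenerate continuum $T$ will be called {\it separated} if every $z\in T$ is the centre of a ball $B$ such that, for all large $j$, $C_j$ misses the component of $z$ in $X\cap B$. In that case, any points $x_j\in C_j$ converging to $z$ lie in infinitely many distinct components of $X\cap B$.

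\begin{lemma}\label{lem:interface}
An obstructed point lies in the closure of an increasing union of limits of separated sequences.
\end{lemma}
\begin{proof}
Let $p$ be the point, and let $u$ be a point for which (\ref{eq:unobstructed}) cannot be achieved. Take a small $\rho'$ and the gauge $\mu(d(y))$. For a chain $\lambda$ in $B(p,\rho')$ obeying this gauge, the lines of $p\lambda$ miss $X\setminus B(p,2\rho')$. The classes of points joined by such chains are open and closed in $(X\cap B(p,\rho'))\setminus\{p\}$. Since $p$ is not a local cut point, one class contains all points of $X\setminus\{p\}$ in some smaller ball $B(p,\rho)$. By compactness, any two points with $\rho/2\leq d\leq\rho$ are joined by such a chain which stays at a fixed positive distance from $p$. The lines of these chains miss $B(u,\delta)$ if $\delta$ is small. Hence, a chain which violates (\ref{eq:unobstructed}) for $\rho$ and $\delta$ can be closed up without changing its crossing number.

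Let $\rho'$ and $\delta$ tend to zero. Formula (\ref{eq:W}) gives locally constant functions $W_j$, defined on $X$ outside balls shrinking to $p$, and points $v_j\to u$ with $W_j(v_j)\neq W_j(u)$. For large $n$, let $C_j^n$ be the component of $v_j$ in $\{x\in X:\ d(x)\geq1/n\}$. Along a diagonal subsequence, $C^n_j$ converges to a continuum $K^n$ for each $n$. These continua increase with $n$, contain $u$, and come within $1/n$ of $p$. For large $j$, the function $W_j$ takes different constant values on $C^n_j$ and on $K^n$. Hence, the sequences are separated.
\end{proof}

Let $B_0$ be a ball centred at $p$, and let $x_j\to p$ be points in pairwise distinct components $D_j$ of $X\cap B_0$. A chain in $B_0$ is {\it $j$-fine} if its vertices avoid $D_j$ and it obeys the gauge
\[y\mapsto\mu\left(\min\{d(x_j),\dist(y,D_j)\}\right).\]
For a fixed $r$ and large $j$, no line joining a point of a $j$-fine chain in $B(p,r)$ to a point of $D_j\cap B(p,r)$ meets $X\setminus B(p,2r)$. We say that the sequence $(x_j)$ is {\it odd} if there are $B(p,r)\subset B_0$ and $u\in X\setminus B(p,2r)$ with the following property. Along a subsequence, there are gates $g_j\to u$ and $j$-fine chains $\lambda_j$ in $B(p,r)$, with endpoints outside $B(p,r/2)$, such that $\cn{x_j\lambda_j}{g_j}=1$.

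\begin{lemma}\label{lem:odd}
If $p$ is obstructed, then every such sequence $(x_j)$ is odd.
\end{lemma}
\begin{proof}
Suppose that $(x_j)$ is not odd. Fix $u\neq p$ and $\rho\leq d(u)/100$ with $B(p,\rho)\subset B_0$. There are $\delta$ and $j_0$ such that $\cn{x_j\lambda}{g}=0$ for all $j\geq j_0$, all gates $g$ in $B(u,\delta)$, and all $j$-fine chains $\lambda$ in $B(p,\rho)$ with endpoints outside $B(p,\rho/2)$. We take $\delta$ small and $j_0$ large, so that $B(u,\delta)$ misses the lines which join such endpoints to points near $p$. To make the individual terms below defined, we perturb $g$, keeping its endpoints, so that it misses the countably many end lines involved.

For $y\in X\cap B(p,\rho)$ outside $D_j$, choose a $j$-fine chain $\lambda_y$ in $B(p,\rho)$ from $y$ to a point outside $B(p,\rho/2)$. It exists, because the component of $y$ in $X\cap B(p,\rho)$ reaches the boundary and misses $D_j$. The number $w_j(y)=\cn{x_j\lambda_y}{g}$ does not depend on this choice, and
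\begin{equation}\label{eq:potential}
\cn{x_j[y,y']}{g}=w_j(y)+w_j(y')
\end{equation}
for every $j$-fine edge. We claim that for every small $r>0$ there is $j(r)$, independent of $g$, such that
\begin{equation}\label{eq:change}
w_i(y)+w_j(y)=\cn{y[x_i,x_j]}{g}\quad{\rm for}\ i,j\geq j(r),\ d(y)\geq r,\ y\notin D_i\cup D_j.
\end{equation}

Choose $\lambda_y$ both $i$-fine and $j$-fine, and let $\ell$ be the loop of lines given by the boundary of $[x_i,x_j]\times\lambda_y$. Equation (\ref{eq:change}) says that $W_\ell$ has the same value at the endpoints of $g$. If the claim fails, we get loops $\ell_n$, with $i,j\to\infty$, whose functions $W_n$ are not constant on $X\cap B(u,\delta)$. For $s<r$, replace $\ell_n$ by the sum of the analogous loops for the maximal subchains of $\lambda_y$ in $B(p,s)$. For large $n$, this extends $W_n$ to $X\setminus B(p,2s)$. The extensions agree with one another, because for large $n$ the lines of the discarded rectangles miss the previous domain.

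Take any $u'\neq p$ and $s<\min\{r,d(u')/4\}$. Since $(x_j)$ is not odd, the sides of these loops based at $x_i$ and $x_j$ have crossing number zero with all gates in a fixed neighbourhood of $u'$, for large $n$. The other sides miss this neighbourhood if it is small enough. Hence, $W_n$ is constant on it for large $n$. As $X\setminus\{p\}$ is connected, finitely many such neighbourhoods cover $X\cap B(u,\delta)$ and are linked by overlaps. Therefore, $W_n$ is constant on $X\cap B(u,\delta)$ for large $n$. This proves the claim.

By (\ref{eq:change}), after increasing $j(r)$ if necessary, the number
\[w(y)=w_j(y)+\cn{y[p,x_j]}{g}\]
is the same for all $j\geq j(r)$ with $y\notin D_j$, where $r\leq d(y)$. It vanishes outside $B(p,\rho/2)$. For each $r$, fix two indices larger than $j(r)$. Their components are disjoint compact sets, so every sufficiently short edge in $\{r\leq d\leq\rho\}$ is $j$-fine for one of them. For such an edge, (\ref{eq:potential}) and (\ref{eq:square}) give
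\[\cn{p[y,y']}{g}=w(y)+w(y').\]
The required bounds on the lengths do not depend on $g$, and they define a gauge. Summing over the edges of a chain, we obtain (\ref{eq:unobstructed}). Hence, $p$ is unobstructed.
\end{proof}

\begin{theorem}\label{thm:covered}
If all points of $X$ are obstructed, then every point of $X$ lies on a flat continuum.
\end{theorem}
\begin{proof}
Note first that $X$ contains no disc. Indeed, $X$ embeds locally in the plane, so the interior of a disc would be open in $X$. This interior cannot meet the limit of a separated sequence, which contradicts lemma \ref{lem:interface}.

By the same lemma, it suffices to show that the limit $T$ of a separated sequence $C_j$ is flat. Suppose that it is not. We claim that for every $r>0$ there are, along a subsequence, subcontinua of $C_j$ of diameter at most $r$ whose limit does not lie in a plane.

To see this, take a Whitney map $\omega$, i.e.\ a continuous and strictly increasing function on the subcontinua of $X$ which vanishes on points. For $t\leq\omega(C_j)$, the subcontinua of $C_j$ with $\omega=t$ form a compact connected family whose union is $C_j$ \cite{IN}. Choose $t>0$ such that $2t<\omega(T)$ and such that continua with $\omega\leq2t$ are small and have diameter at most $r$. Along a subsequence, these families converge to a compact connected family with union $T$. Each of its members is properly contained in a limit of subcontinua with $\omega=2t$. If the claim fails, all these limits are flat, so all members of the family are flat arcs. By lemma \ref{lem:planes}, $T$ is flat. This proves the claim.

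Applying the claim repeatedly, we get nested subsequences and nested subcontinua of $C_j$ whose limits $T_1\supset T_2\supset\dots$ are not flat and shrink to a point $p$. For each $n$, take an index from the $n$th subsequence and a point $x_n$ in the corresponding $n$th subcontinuum. We can arrange that $x_n\to p$ and that these points lie in distinct components of $X\cap B_0$, for a ball $B_0$ centred at $p$. For every $r>0$, any limit of the components of $x_n$ in $X\cap B(p,r)$ contains some $T_m$, so it is not flat. On the other hand, $(x_n)$ is odd by lemma \ref{lem:odd}, so theorem \ref{thm:rigidity} gives a flat limit. This is a contradiction.
\end{proof}

\section{Continua with no three collinear points}\label{sec:three}

\begin{theorem}\label{thm:three}
A continuum $X$ without local cut points has an unobstructed point.
\end{theorem}
\begin{proof}
Suppose that all points are obstructed. By theorem \ref{thm:covered} and Baire's theorem, there is a nonempty open set $V\subset X$ whose points lie on flat continua with diameters bounded away from zero. Lemma \ref{lem:interface} gives a small ball $B$ with $X\cap B\subset V$, and points in distinct components of $X\cap B$ which converge to its centre. As $B$ is small, every point of $X\cap B$ is the endpoint of a flat arc which leaves $B$.

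The arcs starting at the chosen points are convex, so suitable pieces of them converge as graphs. More precisely, there are affine coordinates $(t,s,h)$ and flat arcs $A_j$ in distinct components of $X\cap B$, each parametrised by $t\in[-1,1]$. They converge uniformly to an arc $T$ in the interior of $B$, which is the graph of a strictly convex function in the plane $h=0$. We will also use the following consequence of convexity. Flat arcs which lie within $o(1)$ of $T$ and cross a fixed interval of values of $t$ contain graphs over any slightly smaller interval.

{\it A second strand.} Put $p=T(0)$ and $x_j=A_j(0)$. By lemma \ref{lem:odd}, this sequence is odd. Let $r,u,g_j,\lambda_j$ and $D_j$ be as in the definition. Shortening the arcs and rescaling $t$, we can assume that $A_j\subset D_j\cap B(p,r/4)$. Take a much smaller ball around $p$. By (\ref{eq:short}), one of the maximal subchains of $\lambda_j$ in this ball has crossing number $1$ with $g_j$ as seen from $x_j$. As seen from $A_j(1)$, it has crossing number $0$. By (\ref{eq:square}), one of its endpoints $y$ satisfies $\cn{yA_j|_{[0,1]}}{g_j}=1$. Such points $y$ approach $T([0,1])$ and stay away from $p$, so the other half of $A_j$ contributes nothing. Hence,
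\begin{equation}\label{eq:second}
\cn{yA_j}{g_j}=1.
\end{equation}
Move $y$ along a flat arc which leaves $B$. Near $T$, this arc misses $A_j$, because $y\notin D_j$. Equation (\ref{eq:second}) persists until $y$ comes near an end of $T$, and it forces $y$ to stay within $o(1)$ of $T$. After reversing $t$ if necessary, we obtain arcs $Y_j(t)$, $t\in[0.1,0.9]$, which converge to $T$, miss $A_j$ and satisfy (\ref{eq:second}) at every point.

{\it A third strand.} Let $\epsilon=0.01$. For $t\in[0.1,0.9]$ and $y=Y_j(t)$, define a loop of lines $\ell_t$ by moving an unordered pair of points as follows:
\[\{y,A_j(t-\epsilon)\}\to\{y,A_j(t+\epsilon)\}\to\{A_j(t),A_j(t+\epsilon)\}\to\{A_j(t-\epsilon),A_j(t)\}\to\{A_j(t-\epsilon),y\}.\]
The first and the third moves are along $A_j$, the third one with the parameters at constant distance $\epsilon$. The other two moves are along the segment $[y,A_j(t)]$. There are $\kappa_j\to0$ such that $\ell_t$ misses all points of $X$ farther than $\kappa_j$ from $T([t-\epsilon,t+\epsilon])$. Let $W_t$ be the function (\ref{eq:W}) of $\ell_t$, normalised by $W_t(u)=0$. It is jointly locally constant in $t$ and in the point. In particular, it does not depend on $t$ outside the $\kappa_j$-neighbourhood of $T$. By (\ref{eq:second}) and (\ref{eq:short}), it takes different values at the endpoints of $g_j$.

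Consider the function equal to $W_{0.9}$ on the part of the $2\kappa_j$-neighbourhood of $T$ where $t\leq1/2$, and to $W_{0.1}$ on the rest of $X$. It is not constant, and $X$ is connected. Hence, there is a point near $T$, with $t=1/2$, at which $W_{0.1}\neq W_{0.9}$. Follow a flat arc from this point. The inequality persists, so the arc stays within $\kappa_j$ of $T$ at least until $t$ reaches $0.2$ or $0.8$. We obtain flat graphs $b_j$ over a fixed interval $J\subset[0.2,0.8]$ of length $1/4$, which converge to $T$. The functions $W_{0.1}$ and $W_{0.9}$ take different constant values on $b_j$. If $[t-2\epsilon,t+2\epsilon]\subset J$, then $W_t$ agrees with $W_{0.1}$ at $b_j(t+2\epsilon)$ and with $W_{0.9}$ at $b_j(t-2\epsilon)$. Therefore,
\begin{equation}\label{eq:jump}
\cn{\ell_t}{\beta}=1
\end{equation}
for every path $\beta$ in $B$ from $b_j(t-2\epsilon)$ to $b_j(t+2\epsilon)$.

{\it Comparison of heights.} Let $h_j\to h$ be affine functions vanishing on the planes of $A_j$. On the plane of $b_j$, the function $h_j$ is an affine function of $(t,s)$. Denote its norm by $m_j$. Unless $m_j=0$ along a subsequence, we can assume that after division by $m_j$ it converges to a nonzero affine function. The limit vanishes at no more than two points of $T$. In either case, we can fix $t$ with $[t-2\epsilon,t+2\epsilon]\subset J$ and constants $c,C>0$ such that
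\[c\,m_j\leq|h_j|\leq C\,m_j\quad{\rm on}\ b_j([t-2\epsilon,t+2\epsilon]).\]
Put $y=Y_j(t)$ and $\eta_j=|h_j(y)|$. By (P), $\eta_j>0$. Along a subsequence, one of two cases occurs.

Suppose that $m_j/\eta_j\to\infty$, and take for $\beta$ the arc of $b_j$. It misses $A_j$ and $y$. The lines of the first move miss $\beta$, since $X$ has no three collinear points. On the lines of the other moves we have $|h_j|=O(\eta_j)$ within $B$, so they miss $\beta$ as well. This contradicts (\ref{eq:jump}).

Suppose that $m_j=O(\eta_j)$, and take for $\beta$ the straight chord. Then $|h_j|=O(\eta_j)$ on $\beta$. By (\ref{eq:jump}), some line of $\ell_t$ meets $\beta$. If the two points defining this line stay apart, then in the limit a secant of $T([t-\epsilon,t+\epsilon])$ meets the chord from $T(t-2\epsilon)$ to $T(t+2\epsilon)$. This is impossible by strict convexity. Hence, the line joins $y$ to a point $x\in A_j$ with $|x-y|\to0$. The point $x$ stays away from $\beta$, so at the intersection point $|h_j|$ is at least a fixed multiple of $\eta_j/|x-y|$. This contradicts the bound on $\beta$.
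\end{proof}

\noindent Theorems \ref{thm:surface}, \ref{thm:localcut} and \ref{thm:three} prove theorem \ref{thm:main} for continua and $k=3$.

\section{Two simultaneous exchanges}\label{sec:four}

We now let $k\geq4$ and regard $X$ as a subset of $S^k$. An {\it exchange} is a path of ordered pairs of points of $S^k$ at whose end the two points are interchanged. The basic example is the exchange of two points on a $Y$-graph. Two exchanges, together with $k-4$ fixed points, give a torus of unordered $k$-tuples. Such products of exchanges are the toric cycles in configuration spaces of graphs \cite{MS}. We apply to this torus the Stiefel--Whitney obstruction of Cohen and Handel \cite{CH}.

The formal linear combinations of the $k$ points form a vector bundle $\xi$ over the torus, with a natural map $\xi\to\RR^{k+1}$. The bundle is the sum of a trivial bundle and the two M\"obius bundles pulled back from the factors. Hence, $w(\xi)=(1+a)(1+b)$, where $a,b$ generate the first cohomology over $\ZZ_2$, and the dual class is
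\begin{equation}\label{eq:sw}
\bar w_2(\xi)=ab\neq0.
\end{equation}
This class counts, modulo two, the points where a generic map $\xi\to\RR^{k+1}$ fails to be injective. In particular, $X$ cannot contain two disjoint $Y$-graphs, so it contains no disc.

A {\it free arc} is an arc in $X$ which becomes open in $X$ when its endpoints are removed.

\begin{lemma}\label{lem:free}
For $k\geq4$, a continuum $X$ with a $k$-regular map to $\RR^{k+1}$ contains a free arc.
\end{lemma}
\begin{proof}
Suppose that it does not. A nondegenerate locally connected continuum without $Y$-graphs is an arc or a circle \cite{Nadler}. Hence, every nonempty locally connected open subset of $X$ contains a $Y$-graph, and there cannot be two disjoint ones. It follows that some nonempty open set $V\subset X$ has no nonempty locally connected open subset. Every nonempty open subset of $V$ therefore contains pairwise disjoint continua which converge to a nondegenerate continuum disjoint from all of them. Moreover, $V$ does not lie in a hyperplane. Otherwise, its compact subsets would embed in the circle, and $X$ would have a free arc.

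Take such a sequence $A_j\to T$, with $T$ small. If some subsequence of subcontinua of $A_j$ has a nondegenerate limit lying in a hyperplane $H$, we replace $A_j$ by these subcontinua. Thus, either no such limit lies in a hyperplane, or every such limit spans $H$. Take a second sequence $P_n\to Q$ of the same kind, away from $T$ and, in the latter case, away from $H$. Fix distinct points $q,q'\in Q$ and $k-4$ further points outside $T\cup Q$.

One exchange starts from $(q,q')$. Its first point jumps along a short segment from $q$ to $P_n$. It then moves along a fine chain in $P_n$ to a point near $q'$, while the second point moves along a fine chain in $Q$ from $q'$ to $q$. Finally, the first point jumps to $q'$.

The other exchange takes place on $A_j\cup A_{j+1}$, where $j$ is large compared with $n$. Fix three distinct points $z_1,z_2,z_3\in T$. The first point moves in $A_j$ from near $z_1$ to near $z_2$. The second point moves in $A_{j+1}$ from near $z_3$ to near $z_1$. The first point then continues to near $z_3$, and two short jumps complete the exchange.

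For large $n$, then large $j$, and then sufficiently fine chains, the $k$ points can be dependent only during one of the two jumps between $P_n$ and $Q$. By (\ref{eq:sw}), one of these jumps contributes an odd number. Without loss of generality, for infinitely many $n$ it is the jump to $q'$, during which the second point rests at $q$. Project from $q$ and from the $k-4$ fixed points, after deleting small neighbourhoods of them. We obtain a compact subset of $\RP^3$ with no three collinear points and no disc. The odd contribution is the crossing number of the loop of lines of the exchange on $A_j\cup A_{j+1}$ with a gate shrinking to $q'$.

By (\ref{eq:short}), the jumps in this loop contribute nothing. Hence, one of its three remaining moves has odd crossing number. In each of them, one point is fixed and the other runs along a chain whose endpoints stay away from it. By theorem \ref{thm:rigidity}, some nondegenerate limit of subcontinua of the $A_j$ lies in a hyperplane through $q$. This contradicts the choice of $Q$.
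\end{proof}

\begin{lemma}\label{lem:freeembed}
A continuum $X$ with a free arc and a $k$-regular map to $\RR^{k+1}$ embeds in $S^2$.
\end{lemma}
\begin{proof}
Let $F$ be the complement of the open free arc. By lemma \ref{lem:cut}, we can assume that $F$ is connected. Choose inner points $y_1,p_1,\dots,p_{k-2},y_2$ in this order along the arc. Let $F'$ be the complement in $X$ of the open subarc between $y_1$ and $y_2$. Projection from $p_1,\dots,p_{k-2}$ gives an embedding $f:F'\to S^2$. The antipodal copy $-f(F')$ is connected and misses $f(F)$, so it lies in one component of $S^2\setminus f(F)$.

Dividing by the span of $p_1,\dots,p_{k-2},y_i$ maps $F$ to a punctured plane, and thus defines a class in $\check H^1(F;\ZZ_2)$. Under Alexander duality, this class corresponds to
\[[f(y_i)]+[-f(y_i)]\in\tilde H_0(S^2\setminus f(F);\ZZ_2).\]
The classes for $i=1,2$ are equal, because one set of $k-1$ points slides to the other along the free arc. Hence, $f(y_1)$ and $f(y_2)$ lie in the same component of $S^2\setminus f(F)$. The two disjoint half-open arcs forming $f(F'\setminus F)$ do not separate this component. Joining their free ends inside it completes the embedding.
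\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
For $k=2$, the normalised map is an embedding into $S^2$. For continua, the theorem follows from section \ref{sec:three} if $k=3$, and from lemmas \ref{lem:free} and \ref{lem:freeembed} if $k\geq4$. For disconnected spaces we use induction on $k\geq3$. Write $X=X_1\sqcup X_2$, where both parts are closed and nonempty, and $X_1$ is infinite.

If $X_2$ has at least $k-2$ points, each part embeds in $S^2$ by projection from points of the other. Both images are proper closed subsets, so they can be moved into disjoint discs. Otherwise, $X_2$ has $m\leq k-3$ points, and $k\geq4$. Projection from $X_2$ is $(k-m)$-regular on $X_1$, so $X_1$ embeds in $S^2$ by induction. By (\ref{eq:sw}), $X_1$ contains no disc. Hence, there is room for the remaining $m$ points.
\end{proof}

\section{Summary}

We have shown that a $k$-regular map to $\RR^{k+1}$ forces a compact space to embed in the sphere. For $k=2$ and $k=3$, the converse also holds. For $k\geq4$, it fails by (\ref{eq:sw}), and we do not describe exactly which plane compacta admit such maps.

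Our proof does not settle the embedding conjecture for $N\geq k+2$, since section \ref{sec:projection} relies on the classification of surfaces. Nor does it settle the problem of complex Haar systems on general compacta. The difficulty there lies in theorem \ref{thm:rigidity}. A real secant which points at a gate lies in one of two narrow cones, and this gives the inequalities (\ref{eq:signs}). A complex secant can change its phase while pointing at the same gate, so this step would need a different argument.

\begin{thebibliography}{99}

\bibitem{Haar} Haar, A., {\it Die Minkowskische Geometrie und die Ann\"aherung an stetige Funktionen}, Math. Ann. 78, 294--311, 1918

\bibitem{Rubinstein} Rubinstein, G. Sh., {\it On a method of investigation of convex sets}, Dokl. Akad. Nauk SSSR 102, 451--454, 1955 (Russian)

\bibitem{BRS} Boltyanskii, V. G., Ryshkov, S. S., Shashkin, Yu. A., {\it On $k$-regular imbeddings and on applications to theory of function approximation}, Uspekhi Mat. Nauk 15(6), 125--132, 1960 (Russian)

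\bibitem{Mairhuber} Mairhuber, J. C., {\it On Haar's theorem concerning Chebychev approximation problems having unique solutions}, Proc. Amer. Math. Soc. 7, 609--615, 1956

\bibitem{Sieklucki} Sieklucki, K., {\it Topological properties of sets admitting the Tschebycheff systems}, Bull. Acad. Polon. Sci. 6, 603--606, 1958

\bibitem{Curtis} Curtis, P. C., {\it $n$-parameter families and best approximation}, Pacific J. Math. 9, 1013--1027, 1959

\bibitem{Borsuk} Borsuk, K., {\it On the $k$-independent subsets of the Euclidean space and of the Hilbert space}, Bull. Acad. Polon. Sci. Cl. III 5, 351--356, 1957

\bibitem{Nemeth} N\'emeth, A. B., {\it About an imbedding conjecture for $k$-independent sets}, Fund. Math. 67, 203--207, 1970

\bibitem{Bogatyi} Bogatyi, S. A., {\it Borsuk's conjecture, Ryshkov obstruction, interpolation, Chebyshev approximation, transversal Tverberg's theorem, and problems}, Trudy Mat. Inst. Steklova 239, 63--82, 2002 (Russian)

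\bibitem{Shashkin63} Shashkin, Yu. A., {\it On $k$-regular imbeddings of graphs in Euclidean spaces}, Uspekhi Mat. Nauk 18(4), 195--199, 1963 (Russian)

\bibitem{Shashkin65} Shashkin, Yu. A., {\it Topological properties of sets connected with approximation theory}, Izv. Akad. Nauk SSSR Ser. Mat. 29, 1085--1094, 1965 (Russian)

\bibitem{CH} Cohen, F. R., Handel, D., {\it $k$-regular embeddings of the plane}, Proc. Amer. Math. Soc. 72, 201--204, 1978

\bibitem{Claytor} Claytor, S., {\it Peanian continua not imbeddable in a spherical surface}, Ann. of Math. 38, 631--646, 1937

\bibitem{SY} Schoenberg, I. J., Yang, C. T., {\it On the unicity of solutions of problems of best approximation}, Ann. Mat. Pura Appl. 54, 1--12, 1961

\bibitem{HU} Henderson, G. W., Ummel, B. R., {\it The nonexistence of complex Haar systems on nonplanar locally connected spaces}, Proc. Amer. Math. Soc. 39, 640--641, 1973

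\bibitem{Nadler} Nadler, S. B., {\it Continuum Theory: An Introduction}, Marcel Dekker, 1992

\bibitem{Skopenkov} Skopenkov, A., {\it Embedding and knotting of manifolds in Euclidean spaces}, arXiv:math/0604045, 2006

\bibitem{Richards} Richards, I., {\it On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. 106, 259--269, 1963

\bibitem{IN} Illanes, A., Nadler, S. B., {\it Hyperspaces: Fundamentals and Recent Advances}, Marcel Dekker, 1999

\bibitem{MS} Maci\k{a}\.{z}ek, T., Sawicki, A., {\it Homology groups for particles on one-connected graphs}, J. Math. Phys. 58, 062103, 2017

\end{thebibliography}
\end{document}
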